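# Short proofs of the treewidth and bottleneck theorems for games with overlapping coalitions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zick, Chalkiadakis, Elkind and Markakis proved that core membership in overlapping coalition formation games can be tested in pseudopolynomial time when coalitions are pairwise, arbitration is local and the interaction graph has bounded treewidth. We reprove this theorem, with its companions on optimal structures, optimal deviations and stabilizing payoffs. One encoding and two elementary reduction rules replace five dynamic programs. We also give a short proof of their second main result, that linear bottleneck games have a nonempty optimistic core.

## 1. Known results and what is new

Overlapping coalition formation (OCF) games were introduced in [2], and arbitration functions in [3]. Zick, Chalkiadakis, Elkind and Markakis [1] prove two main results, stated below as Theorems A and B. Theorem B also appears in [4].

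**The known proof of Theorem A** uses five dynamic programs:

1. one for the best use of a small group's resources [1, Proposition 3.3];
2. one for withdrawing resources from a list of coalitions [1, Theorem 4.5];
3. one for dividing an agent's resources among its non-deviating neighbours [1, Theorem 4.6];
4. a two-level recurrence, over bags and their children, for optimal structures [1, Theorem 6.1];
5. another two-level recurrence, over rooted sets of deviators, for core membership [1, Theorem 6.3].

Stabilizing payoffs are found, on trees, through a separation oracle for an exponentially large linear program. Related tree-decomposition algorithms with a counter at each vertex are known for b-matching games [5] and degree sequence optimization [6]. They do not treat arbitration.

**The known proof of Theorem B** first reduces to uniform withdrawals. It then separates abandoned tasks from partly retained ones, and introduces a second primal–dual pair of linear programs for each deviation.

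These are the simplest proofs I know of. Numbering and comparisons refer to the arXiv text of [1]; I have not compared the journal text line by line.

**What is new.** For Theorem A, we write three decisions in the same format: who deviates, what stays in each old coalition, and which new coalitions form. The whole problem is then solved by two rules, *merge* and *erase*. No preliminary optimization, rooted sets or connectivity argument is needed. The same proof gives a polynomial-size linear program for stabilizing payoffs. It also extends to larger coalitions and to the non-local sensitive arbitration function (Section 5).

For Theorem B, one inequality bounds every term of every deviation. This removes the normalization, the case distinction and the second pair of programs.

The underlying ideas are classical: variable elimination [7, 8], writing a dynamic program as a linear program [9], and Owen's shadow prices [10]. No lemma of [1] is used. We cite three general tools, each of a kind that [1] also uses:

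- linear programming duality;
- polynomial-time linear programming;
- Korhonen's algorithm [11], which, given an $n$-vertex graph and an integer $k$, runs in time $2^{O(k)}n$ and either finds a tree decomposition of width at most $2k+1$ or reports that the treewidth exceeds $k$.

## 2. Definitions and statements

Let $N=\{1,\dots,n\}$. For a vector $a$ and $S\subseteq N$, put $a(S)=\sum_{i\in S}a_i$, and let $a^S$ agree with $a$ on $S$ and vanish elsewhere.

**Games.** Agent $i$ owns $w_i$ units of resource. A *coalition* is a vector $0\le c\le w$. It has a value $v(c)\ge0$, with $v(0)=0$. In a *discrete* game, all amounts of resource are integers. A *coalition structure* $C$ is a finite list of nonzero coalitions with sum at most $w$. Let $v^*(c)$ be the supremum of the total values of lists with sum at most $c$.

An *imputation* $x$ for $C$ gives each $c\in C$ a vector $x_c\ge0$, supported in $\operatorname{supp}c$, with $x_c(N)=v(c)$. The total payoffs $p=\sum_c x_c$ must also satisfy $p_i\ge v^*(w^{\{i\}})$ for every $i$.

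**Deviations.** When a set $S$ deviates from $(C,x)$, it dissolves the coalitions supported inside $S$. In every other $c\in C$, it leaves a vector $r_c$ with $0\le r_c\le c^S$ and withdraws the rest of its contribution. It then forms a list $D$ of new coalitions, subject to

$$\sum_{b\in D}b+\sum_c r_c\le w^S. \tag{1}$$

It receives

$$\sum_{b\in D}v(b)+\sum_c\alpha_c. \tag{2}$$

In both formulas, $c$ ranges over the undissolved coalitions. The payments $\alpha_c$, which may be negative, are set by the *arbitration function*.

Let $A^*(S)$ be the supremum of (2) over all deviations of $S$. As in [1, Section 5], $(C,x)$ is in the *core* if the *excess* $A^*(S)-p(S)$ is at most zero for every $S$.

Arbitration is *local* if, for a fixed game and outcome, $\alpha_c$ depends only on $T=S\cap\operatorname{supp}c$ and $r=r_c$. The standard examples are:

- *conservative:* $\alpha_c(T,r)=0$;
- *refined:* $\alpha_c(T,r)=x_c(T)$ if $r=c^T$, and $0$ otherwise;
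- *optimistic:* $\alpha_c(T,r)=\max\{0,\ v(c^{N\setminus T}+r)-x_c(N\setminus T)\}$.

Our proofs also apply if the maximum with $0$ is omitted.

**Treewidth.** A *tree decomposition* of a graph is a tree whose nodes are vertex sets, called *bags*. Every vertex and edge lies in a bag, and the bags containing any given vertex form a subtree. The *width* is the largest bag size minus one. The *treewidth* is the least possible width.

**Theorem A** ([1]). *Consider a discrete game with local arbitration, where $v$ and $\alpha$ are rational and computable in polynomial time. Let $\Gamma$ be a graph on $N$ of treewidth $k$, and let $\mathcal E$ consist of its edges and all singletons. Suppose that every coalition of positive value, and every coalition in $C$, has its support in $\mathcal E$. Put $W=\max(2,w_1,\dots,w_n)$.*

*In time polynomial in $n$, $W^{k+1}$ and the bit length of the data, one can compute:*

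- *(a) $v^*(c)$ for a given coalition $c$;*
- *(b) $A^*(S)$ for given $(C,x)$ and $S$;*
- *(c) the maximum excess of a given $(C,x)$, and hence whether it is in the core;*
- *(d) for conservative, refined or optimistic arbitration, an imputation that puts a given $C$ in the core, or the answer that none exists.*

Parts (a)–(c) are Theorems 6.1–6.3 of [1]. They include the tree cases, Theorems 3.6, 4.6 and 5.2. Part (d) is Corollary 5.4, stated there for trees. The appendix explains the conventions in this statement.

In a *linear bottleneck game*, resources are divisible. Task $j$ has a nonempty team $A_j\subseteq N$ and a rate $\pi_j\ge0$, and different tasks have different teams. We put $v(b)=\pi_j\min_{i\in A_j}b_i$ if $\operatorname{supp}b=A_j$, and $v(b)=0$ if the support is not a team. Consider the dual pair

$$\max\Big\{\sum_j\pi_jz_j:\ z\ge0,\ \sum_jz_j\mathbf 1_{A_j}\le w\Big\},\qquad
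\min\big\{\gamma\cdot w:\ \gamma\ge0,\ \gamma(A_j)\ge\pi_j\ \text{for all }j\big\}.$$

The first program is feasible and bounded. So both have optimal solutions, and their optimal values are equal.

**Theorem B** ([1, Theorem 7.3]). *Let $z$ and $\gamma$ be any optimal solutions. Let $C$ consist of the coalitions $z_j\mathbf 1_{A_j}$ with $z_j>0$, and let each $c\in C$ pay $\gamma_ic_i$ to agent $i$. These payments form an imputation $x$, and $(C,x)$ is in the optimistic core. For rational data, such an outcome can therefore be found in polynomial time.*

## 3. Proof of Theorem A

### 3.1 Merge and erase

A *label* for agent $i$ is either the symbol $*$ or an integer in $\{0,\dots,w_i\}$. The symbol will mean "does not deviate". An integer will mean "deviates, and spends this much here".

A *menu* has a *scope*, which is a set of agents, and a list of *options*. Each option has a value and gives a label to every agent in the scope. A *selection* picks one option from each menu, and its value is the sum of their values. It is *feasible* if

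> for every agent $i$, the labels given to $i$ are all $*$, or are all integers with sum at most $w_i$.

Among the options of a menu that have identical labels, we always keep just one of greatest value. A menu on at most $t+1$ agents therefore has at most $K=(W+2)^{t+1}$ options.

**Lemma.** *Given $m$ menus and a tree decomposition of width $t$ in which every scope lies in a bag, the best value of a feasible selection can be computed with $O(mK^2+nK)$ operations on options.*

*Proof.* Two rules preserve the best value.

- **Merge.** Replace two menus by one on the union of their scopes. For each feasible pair of options, create one option by adding the values and adding the labels of shared agents, with $*+*=*$. Other labels are copied. Every feasible selection uses a feasible pair, and combining the pair preserves each agent's kind of label and total spending.
- **Erase.** If an agent occurs in only one menu, delete it from that scope and delete its labels. A single label cannot violate feasibility.

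Take a leaf bag $B$ with neighbour $B'$, putting $B'=\varnothing$ if $B$ is the only bag. Merge all menus whose scopes lie in $B$. An agent of $B\setminus B'$ lies in no other bag, so it now occurs in no other menu. Erase all such agents. The merged scope now lies in $B'$, so we can delete $B$ and repeat.

At the end, one menu with empty scope remains. Its only option has the required value, and it has no option if no selection is feasible. Every scope along the way lies in a bag. There are $m-1$ merges, each examining at most $K^2$ pairs, and at most $n$ erasures, each examining at most $K$ options. ∎

### 3.2 Deviations are selections

Build the following menus.

- **One agent menu for each $i\in N$**, with scope $\{i\}$. It offers label $*$ with value $0$, and label $0$ with value $-p_i$.
- **One old menu for each $c\in C$**, with scope $\operatorname{supp}c$. For each $T\subsetneq\operatorname{supp}c$ and each integer vector $0\le r\le c^T$, it offers the labels $r$ on $T$ and $*$ off $T$, with value $\alpha_c(T,r)$. It also offers to dissolve $c$, with all labels $0$ and value $0$.
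- **$W$ new menus for each $e\in\mathcal E$**, with scope $e$. Every labelling is offered. Its value is $v(b)$, where $b$ is the labelling with $*$ read as $0$, extended by zeros outside $e$.

**Claim.** *Among feasible selections in which exactly the agents of $S$ have integer labels, the best value is $A^*(S)-p(S)$.*

*Proof.* In such a selection, the old menus dissolve exactly the coalitions supported inside $S$, and specify $r_c$ for the others. The new menus specify a list $D$. Feasibility gives (1), and the value is (2) minus $p(S)$.

Conversely, take a deviation of $S$ and discard the coalitions of value zero from $D$. The set $S$ and the vectors $r_c$ determine options in the agent menus and old menus. Each $e\in\mathcal E$ is the support of at most $W$ coalitions of $D$, since each uses at least one unit from every member of $e$. So these coalitions fit into the new menus for $e$. In the spare menus, choose $0$ on $S$ and $*$ elsewhere. This selection is feasible by (1), and its value is (2) minus $p(S)$. ∎

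### 3.3 The four problems

**Parts (a)–(c).** Applying the Lemma to these menus gives (c). For (b), first delete from each agent menu the option that disagrees with $S$, and add $p(S)$ to the answer. For (a), run the computation for (b) with weights $c$, with $C$ empty, $p=0$ and $S=N$. This is valid because the Claim does not use the conditions on an imputation.

Since $|C|\le nW$, there are at most $3|\mathcal E|W$ menus. A decomposition of width $t$ thus gives

$$O\big(|\mathcal E|\,W\,(W+2)^{2t+2}\big)$$

operations. Every value computed is a sum of at most $3|\mathcal E|W$ initial values, so bit lengths stay polynomial. Trying the parameters $0,1,2,\dots$ in Korhonen's algorithm yields $t\le2k+1$ in time $2^{O(k)}n$. As $W+2\le W^2$, the stated time bound follows.

**Part (d).** Treat $x$ as unknown. Each initial value is an affine function of $x$, or a maximum of two such functions. Which labellings occur during the algorithm does not depend on the values. So the algorithm computes the maximum excess by a fixed sequence of instructions of the forms

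$$y=\text{an affine function of }x,\qquad y=y'+y'',\qquad y=\max(y',y'').$$

Give each instruction its own variable $y$. Keep the first two forms as equations, and replace the third by $y\ge y'$ and $y\ge y''$.

For each $x$, the true values solve this system. By induction, every solution is coordinatewise at least the true values. Hence the maximum excess is at most zero exactly when some solution has its output variable at most zero.

Add this inequality and the linear conditions defining an imputation, computing their constants $v^*(w^{\{i\}})$ by (a). The resulting linear program has size polynomial in $n$ and $W^{k+1}$, and solving it gives (d). ∎

## 4. Proof of Theorem B

Every coalition $b$ satisfies

$$v(b)\le\gamma\cdot b. \tag{3}$$

Indeed, if $\operatorname{supp}b=A_j$, then $v(b)\le\gamma(A_j)\min_{i\in A_j}b_i\le\gamma\cdot b$. Otherwise $v(b)=0$.

By duality and (3),

$$\gamma\cdot w=\sum_{c\in C}v(c)\le\sum_{c\in C}\gamma\cdot c\le\gamma\cdot w.$$

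Equality forces $v(c)=\gamma\cdot c=x_c(N)$ for every $c\in C$, and $p_i=\gamma_iw_i$ for every $i$. By (3), also $v^*(w^{\{i\}})\le\gamma_iw_i$. Thus $x$ is an imputation.

Now let $S$ deviate. The outsiders in $c$ are owed $\gamma\cdot c^{N\setminus S}$, so (3) gives

$$\alpha_c=\max\{0,\ v(c^{N\setminus S}+r_c)-\gamma\cdot c^{N\setminus S}\}\le\gamma\cdot r_c.$$

By (3) and (1), the payoff (2) is therefore at most

$$\gamma\cdot\Big(\sum_{b\in D}b+\sum_cr_c\Big)\le\gamma\cdot w^S=p(S).\qquad∎$$

## 5. Two extensions of Theorem A

**Larger coalitions.** The proof used only that each member of $\mathcal E$ lies in a bag. Every clique of $\Gamma$ lies in a bag, and a bag has at most $2^{t+1}$ subsets. So Theorem A also holds when $\mathcal E$ is the family of all nonempty cliques.

**Sensitive arbitration.** Call an agent outside $S$ *hurt* if it belongs to a coalition $c$ with $r_c\ne c^S$. The sensitive arbitration function pays $x_c(S)$ if $c$ contains no hurt agent, and $0$ otherwise. It is not local, and the conclusion of [1] names it as a likely obstacle to polynomial-time computation. Nevertheless, all four parts of Theorem A hold for it.

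To see this, add a label $\dagger$ that behaves like $*$ in agent menus and new menus. An agent's labels must now be all $*$, all $\dagger$, or all integers within its budget. The Lemma holds with $\dagger+\dagger=\dagger$ and with $W+3$ in place of $W+2$.

In the old menu for $c$, the option for $(T,r)$ may label each outsider $*$ or $\dagger$, except that all outsiders must get $\dagger$ if $r\ne c^T$. Its value is $x_c(T)$ if no $\dagger$ occurs, and $0$ otherwise.

A feasible selection now describes a deviation together with a set of outsiders, marked $\dagger$, that contains all hurt agents. Since $x\ge0$, it is optimal to mark exactly the hurt agents. So the Claim still holds. All initial values are affine in $x$, and Section 3.3 applies as before.

## Appendix. Conventions in Theorem A

Nothing here is used in the proofs above.

**Locality and supports.** Definition 4.4 of [1] lists $S$ among the arguments of a local payment. Its core algorithms use only which members of the coalition deviate. They also take the coalitions of $C$ to be supported on vertices and edges. We made both conventions explicit because dropping either makes core membership coNP-hard on a path.

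Take $v=0$, unit weights, the path $1,2,\dots,n$, and a Boolean formula $\varphi$ with variables indexed by $3,\dots,n$. Let $C$ contain one coalition $c$, with support $\{1,2\}$. Put $\alpha_c=1$ if $1\in S$, $2\notin S$ and the indicator of $S$ satisfies $\varphi$. Otherwise put $\alpha_c=0$. The outcome is in the core exactly when $\varphi$ is unsatisfiable.

This shows that arbitrary dependence on $S$ cannot be allowed in (c). If $c$ instead has support $N$, the same rule is local in our sense, so arbitrary supports cannot be allowed either. In (b), where $S$ is fixed, our proof permits arbitrary dependence on $S$.

**Unit weights.** The bounds in [1] are written using $(\max_iw_i)^{k+1}$, although its tables have size exponential in $k$ even when all weights are $1$. This is why we took $W\ge2$. For completeness, (a)–(c) also hold under the literal reading: with unit weights, they take polynomial time on every graph.

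Partition $N$ into *blocks*, namely the supports of the coalitions in $C$ and the remaining singletons. New coalitions of positive value form a family $M$ of disjoint members of $\mathcal E$. Let $u_i\in\{0,1\}$ indicate whether $M$ covers $i$.

For a block $B$, consider its agent menus and its old menu, if any. Let $f_B(u)$ be the best value of a feasible selection from these menus that gives covered agents only the label $0$. The maximum excess is then

$$\max_M\Big(\sum_{e\in M}v(\mathbf 1_e)+\sum_Bf_B(u)\Big).$$

If $|B|=1$, then $f_B$ is affine. If $B=\{i,j\}$, then $f_B$, like any function of two bits, is an affine function plus one of the following terms, with $\delta\ge0$:

- $\delta(1-u_i)(1-u_j)$, which is the gain a matching can obtain from an extra edge $ij$ of weight $\delta$;
- $\delta(1-u_iu_j)$, which is the gain from a new vertex joined to both $i$ and $j$ by edges of weight $\delta$.

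Add these auxiliary edges. Absorb the linear terms into the weights of the members of $\mathcal E$, and represent singletons by pendant edges. Up to a known constant, the maximum excess is now the weight of a maximum-weight matching, which is computable in polynomial time [12].

For fixed $S$, keep only the members of $\mathcal E$ inside $S$ and the options that agree with $S$. Each $f_B$ then depends on at most one bit, so no auxiliary edges are needed. This gives (b). Taking $C$ empty and $S=\operatorname{supp}c$ gives (a).
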